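\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\rH}{\mathrm H}
\newcommand{\rE}{\mathrm E}
\newcommand{\I}{\mathrm I}
\newcommand{\J}{\mathrm J}
\newcommand{\T}{\mathrm T}
\newcommand{\V}{\mathrm V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Mod}{\mathsf{Mod}}
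\newcommand{\dbar}{\bar\partial}
\newcommand{\abg}{\omega^{\C}_{ABG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Higgs bundles and the rank of the Goldman form]{Higgs bundles over Teichm\"uller space and the rank of the Goldman form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collier, Toulisse and Wentworth on the joint moduli space of stable $\G$-Higgs bundles over Teichm\"uller space. Rotating the Higgs field turns the Atiyah--Bott--Goldman form into a Laurent polynomial of closed $2$-forms on the product of Teichm\"uller space with the character variety. A fixed power of this polynomial vanishes for dimension reasons. The leading coefficients of that identity give the complex structure, the closed $(1,1)$-form and the holomorphic vertical lift. The same forms give the relations with the isomonodromic foliation and the energy.
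\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented surface $\Sigma$ of genus $g\geq2$ and a connected complex semisimple Lie group $\G$. A representation $\pi_1\Sigma\to\G$ is \emph{irreducible} if no proper parabolic subgroup contains its image. Conjugacy classes of irreducible representations form a complex orbifold $\bX(\G)$, which carries the holomorphic symplectic form $\abg$ of Atiyah, Bott and Goldman. Both are natural under the mapping class group $\Mod(\Sigma)$.

A point $X$ of the Teichm\"uller space $\bT(\Sigma)$ determines a second complex orbifold, the moduli space $\bM_X(\G)$ of stable $\G$-Higgs bundles on $X$. Nonabelian Hodge theory provides a diffeomorphism $\rH_X:\bM_X(\G)\to\bX(\G)$. The union of the spaces $\bM_X(\G)$ is therefore the smooth orbifold
\[
\bM(\G):=\bT(\Sigma)\times\bX(\G),
\]
on which $\Mod(\Sigma)$ acts diagonally. We write $\pi$ and $\rH$ for the two projections, and $\V=\ker d\pi$. Since $\rH_X$ is not holomorphic, the product complex structure is not the one suited to Higgs bundles.

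The purpose of this paper is to give a short proof of the following theorem of Collier, Toulisse and Wentworth \cite[Theorem A]{CTW}.

\begin{mainthm}\label{thmA}
The orbifold $\bM(\G)$ has a complex structure $\I$ with these properties.
\begin{enumerate}
\item The map $\pi$ is a holomorphic submersion, and $\rH_X$ identifies $\bM_X(\G)$ biholomorphically with $\pi^{-1}(X)$.
\item The action of $\Mod(\Sigma)$ is holomorphic.
\item The $\I$-invariant part $\omega_0$ of $\rH^*\re\abg$ is closed and $\Mod(\Sigma)$-invariant. On each fiber it is the K\"ahler form of $\bM_X(\G)$.
\item The bundle $\Hom(\pi^*\T\bT(\Sigma),\V)$ has a nonzero $\Mod(\Sigma)$-invariant holomorphic section $\Theta$. At a Higgs bundle with Higgs field $\varphi$, it sends the class of a Beltrami differential $\nu$ to the deformation of the holomorphic bundle by the $(0,1)$-form $\varphi\nu$.
\end{enumerate}
\end{mainthm}

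\begin{remark}
Holomorphic families of stable Higgs bundles define holomorphic maps to $(\bM(\G),\I)$, so $\I$ is the complex structure constructed in \cite{CTW}. This is shown in Appendix \ref{app}, which is not used elsewhere.
\end{remark}

\subsection{Isomonodromy and energy}
Let $h_0=2(\omega_0(\I\cdot,\cdot)+i\omega_0(\cdot,\cdot))$ be the hermitian form of $\omega_0$, and write $\|u\|_{h_0}^2=h_0(u,u)$. There are two natural complements to $\V$: the \emph{isomonodromic distribution} $\cD=\ker d\rH$, and the \emph{horizontal distribution} $\cH$, which is the $h_0$-orthogonal of $\V$. Denote by $\ell_v\in\cD$ and $w_v\in\cH$ the lifts of a vector $v$ tangent to $\bT(\Sigma)$. Our construction also gives short proofs of \cite[Theorems B and C]{CTW}.

\begin{mainthm}\label{thmB}
The form $h_0$ is negative semidefinite on $\cH$. Its kernel $\cK_x$ at $x\in\bM(\G)$ lies in $\cH_x$, and
\[
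\cK_x=\cD_x\cap\I(\cD_x)=\{w_v\mid\Theta_x(v)=0\}.
\]
Where $h_0$ is nondegenerate, its signature is $(\dim_\C\bX(\G),3g-3)$.
\end{mainthm}

For $\rho\in\bX(\G)$, let $\cE_\rho(X)$ be the energy of the $\rho$-equivariant harmonic map on the universal cover of $X$, normalized as in \S\ref{ss:C}. Let $\Delta_v=4\partial_v\partial_{\bar v}$ be the Laplacian along the complex line through $v$.

\begin{mainthm}\label{thmC}
For $x=(X,\rho)\in\bM(\G)$ and $v\in\T_X\bT(\Sigma)$,
\[
\Delta_v\cE_\rho=-8\|w_v\|^2_{h_0}=8\|\Theta_x(v)\|^2_{h_0}.
\]
\end{mainthm}

Plurisubharmonicity of $\cE_\rho$ is due to Toledo \cite{Toledo}, and the null directions were determined by To\v si\'c \cite{Tosic}. We do not revisit the applications in \cite[Theorems D--H]{CTW}.

\subsection{The method and earlier constructions}
A point of $\bM(\G)$ is a solution of the Hitchin equations, so it gives a circle of flat connections $D_\lambda=A+\lambda\varphi+\lambda^{-1}\varphi^*$. Pulling back $\abg$ by their holonomy gives closed $2$-forms
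\[
\Omega_\lambda=\lambda^2\sigma_2+\lambda\sigma_1+\sigma_0+\lambda^{-1}\sigma_{-1}+\lambda^{-2}\sigma_{-2}
\]
on $\bM(\G)$. If $\dim_\C\bX(\G)=2m$, then $\Omega_\lambda^{m+1}=0$. Three coefficients of this identity show that $\sigma_1$ defines a complex structure, that $\sigma_0$ has type $(1,1)$, and that $\sigma_2$ has type $(2,0)$. Integrability and holomorphicity follow because the forms are closed. Then $\omega_0=\sigma_0$, and $\Theta$ is the quotient of $\sigma_2$ by $\sigma_1$.

The proof in \cite{CTW} builds slices for the bundle automorphisms covering $\Diff_0(\Sigma)$, using an elliptic complex and a family of auxiliary metrics. Cao \cite{Cao} uses relative Kuranishi spaces and, for $\mathsf{SL}_r\C$, also treats polystable points. Simpson \cite{Sim94} gave an algebraic construction, and \cite{AGGT} is another gauge theoretic approach.

The closest work is Hitchin's \cite{Hit26}, written for $\mathsf{GL}_r\C$. The idea of starting from the product and expanding in Fourier modes of the circle action is his. He averages the isomonodromic connection, identifies the average through the first variation of the energy, and defines an almost complex structure from its horizontal spaces. He proves integrability by computing the curvature of this connection and the covariant derivative of the fiberwise holomorphic symplectic form. The latter computation uses a K\"ahler potential and the variation of the hyperk\"ahler structure, for which he applies the identity $\Omega_\lambda^{m+1}=0$ on a single fiber.

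Our contribution is to apply that identity on the total space, where it replaces all of these steps. The proof of Theorem \ref{thmA} involves no connection over $\bT(\Sigma)$, no energy function and no hyperk\"ahler identity. Up to normalization, the forms $\sigma_0$ and $\theta$ below appear in \cite{Hit26}, and \S\ref{s:iso} is a version, in terms of forms, of his treatment of the horizontal lift and the Levi form.

Three further ideas are borrowed. Closed complex $2$-forms of half rank are a classical source of complex structures, see \cite[\S2]{BDV}, and on one fiber $\Omega_\lambda$ is the twistor pencil of \cite{HKLR}. Passing to the leading term in $\lambda$ reflects the degeneration of flat connections to Higgs bundles due to Deligne and Simpson \cite{Sim97}. The Hamiltonian description of $\Theta$ goes back to Chen \cite{Chen}.

\subsection*{Structure of the paper}
Section \ref{s:prelim} states the standard results we use. Theorem \ref{thmA} is proved in Section \ref{s:constr}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{s:iso}. The appendix treats holomorphic families.

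\section{Preliminaries}\label{s:prelim}

We abbreviate $\bM(\G)$, $\bT(\Sigma)$, $\bX(\G)$ to $\bM$, $\bT$, $\bX$, and put $m=(g-1)\dim\G$ and $n=3g-3$. Tensors on an orbifold are always computed in uniformizing charts.

\subsection{The Hitchin equations}
Let $\K<\G$ be a maximal compact subgroup and $\kappa$ the Killing form of $\mathfrak g$. Let $a\mapsto a^*$ be the antilinear involution of $\mathfrak g$ equal to $-1$ on $\mathfrak k$. We extend it antilinearly to forms with values in the bundle $P(\mathfrak g)$ associated to a principal $\K$-bundle $P\to\Sigma$, of any topological type. For $1$-forms $\alpha,\beta$ we have
\begin{equation}\label{eq:star}
\kappa(\alpha\wedge\beta)=-\kappa(\beta\wedge\alpha),\qquad
\overline{\kappa(\alpha\wedge\beta)}=\kappa(\alpha^*\wedge\beta^*),\qquad
[\alpha,\beta]^*=-[\alpha^*,\beta^*].
\end{equation}
Given a complex structure $j$ on $\Sigma$, the $L^2$-products of $(0,1)$-forms $b,b'$ and of $(1,0)$-forms $p,p'$ are
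\[
\langle b,b'\rangle=-i\int_\Sigma\kappa(b\wedge b'^*),\qquad
\langle p,p'\rangle=i\int_\Sigma\kappa(p\wedge p'^*).
\]

A \emph{solution} is a triple $(j,A,\varphi)$, where $A$ is a connection on $P$ and $\varphi$ is a $P(\mathfrak g)$-valued form of type $(1,0)$ for $j$, such that
\[
d_A\varphi=0,\qquad F_A+[\varphi,\varphi^*]=0.
\]
(The Higgs field of \cite{CTW} is $\Phi=2i\varphi$.) For $|\lambda|=1$ the triple $(j,A,\lambda\varphi)$ is again a solution, and the $\G$-connection
\[
D_\lambda=A+\lambda\varphi+\lambda^{-1}\varphi^*
\]
is flat. We only consider solutions for which $D=D_1$ is irreducible. A \emph{variation} of a solution is the derivative of a smooth path of solutions through it, and is written with dots.

\subsection{Standard results}
Apart from the implicit function and Newlander--Nirenberg theorems, we use the following facts. None of them concerns Higgs bundles on a varying surface.

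\smallskip\noindent
\textbf{(P1)} \emph{Teichm\"uller space} \cite{EE,Tromba}. The oriented complex structures on $\Sigma$ form a smooth principal $\Diff_0(\Sigma)$-bundle over $\bT$. The base is a complex $n$-manifold on which $\Mod(\Sigma)$ acts holomorphically. A variation of $j$ is recorded by a Beltrami differential $\nu$, normalized so that $\dot\alpha^{0,1}=\alpha\nu$ for every path $\alpha$ of $(1,0)$-forms. The class of $\nu$ identifies $\T_X\bT$ with $H^1(X,T_X)$, which is dual to the space of holomorphic quadratic differentials.

\smallskip\noindent
\textbf{(P2)} \emph{The character variety} \cite{Goldman,Sikora}. The space $\bX$ is a complex orbifold of dimension $2m$, whose charts are slices for the conjugation action. An irreducible flat connection $D$ has $H^0(D)=0$ on the adjoint bundle, and the tangent space at $D$ is $H^1(D)$. The formula $\abg(\eta,\eta')=\int_\Sigma\kappa(\eta\wedge\eta')$ defines a closed $\Mod(\Sigma)$-invariant $(2,0)$-form.

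\smallskip\noindent
\textbf{(P3)} \emph{Nonabelian Hodge theory} \cite{Hit87,Don,Cor,Sim88,Sim94}. Fix $X=(\Sigma,j)$. An irreducible flat $\G$-connection has a unique \emph{harmonic} reduction to $\K$, meaning one for which it is the connection $D$ of a solution. A stable $\G$-Higgs bundle has a unique reduction for which its Chern connection and Higgs field form a solution. The same solutions arise in both ways, and the resulting bijection $\rH_X:\bM_X(\G)\to\bX$ is a diffeomorphism of orbifolds. As stability is unchanged by scaling $\varphi$, every $D_\lambda$ is irreducible.

\smallskip\noindent
\textbf{(P4)} \emph{The tangent space of $\bM_X(\G)$} \cite{Hit87,BR}. It consists of the pairs $(b,p)$, of types $(0,1)$ and $(1,0)$, with $d_Ap+[\varphi,b]=0$, modulo the pairs $(\dbar_A\zeta,[\varphi,\zeta])$. The complex structure is multiplication by $i$. A variation with $j$ fixed gives the class of $(\dot A^{0,1},\dot\varphi)$. Each class has a unique \emph{harmonic} representative, characterized by $d_Ab+[\varphi^*,p]=0$, and this comes from a variation $(\dot A,\dot\varphi)=(b-b^*,p)$. On $y=(b,p)$ and $y'=(b',p')$, the holomorphic symplectic form and the K\"ahler form are
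\[
\sigma_X(y,y')=\int_\Sigma\kappa(b\wedge p'+p\wedge b'),\qquad
\omega_X(y,y')=2\im\big(\langle b,b'\rangle+\langle p,p'\rangle\big).
\]
The first formula holds for any representatives, the second for harmonic ones. The scale of $\omega_X$ is that of \cite{CTW}.

\subsection{Families of solutions}
By (P3), the points of $\bM$ are the solutions up to bundle isomorphisms covering $\Diff_0(\Sigma)$. We need the smooth version of this statement, whose proof is the usual one for harmonic maps \cite{EL}.

\begin{lemma}\label{lem:smooth}
Each point of $\bM$ has a chart which parametrizes a smooth family of solutions. Every smooth family of solutions is locally isomorphic to a pullback of such a family.
\end{lemma}

\begin{proof}
Choose smooth families $j_t$ and $D^z$, of complex structures and of flat connections on a fixed bundle, over charts of $\bT$ and $\bX$ centered at the given point. Fix the harmonic reduction of $(j_0,D^0)$. For a section $\zeta=\zeta^*$, write the gauge transform of $D^z$ by $e^\zeta$ as $A+\Psi$, with $A$ a $\K$-connection and $\Psi=\Psi^*$. Since $A+\Psi$ is flat, $(j_t,A,\Psi^{1,0})$ is a solution exactly when $d_A(\Psi\circ j_t)=0$.

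Up to a sign and a Hodge star, the derivative of this equation in $\zeta$ at the origin is
\[
d_A^*d_A+(\operatorname{ad}\Psi)^*\operatorname{ad}\Psi=D^*D .
\]
This operator is elliptic and self-adjoint, and it is injective because $H^0(D)=0$. The implicit function theorem in H\"older spaces and elliptic regularity give a smooth solution $\zeta(t,z)$.

Given another family, (P1) and (P2) provide, locally, a smooth family of isomorphisms taking its complex structures to the $j_t$ and its flat connections to the $D^z$. These preserve the harmonic reductions, by uniqueness.
\end{proof}

In particular, every variation defines a tangent vector to $\bM$, and every tangent vector arises in this way.

\section{Construction of the complex structure}\label{s:constr}

\subsection{A circle of closed $2$-forms}
For $|\lambda|=1$, define
\[
\rH_\lambda:\bM\longrightarrow\bX,\qquad [j,A,\varphi]\longmapsto\hol(D_\lambda),
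\]
so that $\rH_1=\rH$. An isomorphism of solutions is an isomorphism of all the connections $D_\lambda$. Hence $\rH_\lambda$ is $\Mod(\Sigma)$-equivariant and, by Lemma \ref{lem:smooth}, a smooth map of orbifolds. Its differential sends a variation to the class of $\dot D_\lambda$ in $H^1(D_\lambda)$. So the form $\Omega_\lambda:=\rH_\lambda^*\abg$ takes, on any two variations of a solution, the value
\[
\int_\Sigma\kappa\big((\dot A+\lambda\dot\varphi+\lambda^{-1}\dot\varphi^*)\wedge(\dot A'+\lambda\dot\varphi'+\lambda^{-1}\dot\varphi'^*)\big).
\]
Thus $\Omega_\lambda=\sum_{k=-2}^2\lambda^k\sigma_k$, where
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_2=\int_\Sigma\kappa(\dot\varphi\wedge\dot\varphi'),\qquad
\sigma_1=\int_\Sigma\kappa(\dot A\wedge\dot\varphi'+\dot\varphi\wedge\dot A'),\\
\sigma_0=\int_\Sigma\kappa(\dot A\wedge\dot A'+\dot\varphi\wedge\dot\varphi'^*+\dot\varphi^*\wedge\dot\varphi').
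\end{gathered}
\end{equation}
Each $\sigma_k$ is a Fourier coefficient of $\Omega_\lambda$, and so is a globally defined, closed, $\Mod(\Sigma)$-invariant $2$-form on $\bM$. From \eqref{eq:star} and $\dot A^*=-\dot A$ we get $\sigma_{-k}=(-1)^k\overline{\sigma_k}$. In particular $\sigma_0$ is real, and
\begin{equation}\label{eq:real}
\rH^*\re\abg=\sigma_0+2\re\sigma_2 .
\end{equation}

Let $t_1,\dots,t_n$ be local holomorphic coordinates on $\bT$, regarded as functions on $\bM$, and set
\[
\cF=\ker dt_1\cap\dots\cap\ker dt_n\subset\T_\C\bM .
\]
This subbundle is involutive and independent of the coordinates. It has rank $4m+n$, and $\cF\cap\overline\cF=\V_\C$.

\begin{lemma}\label{lem:forms}
On the fiber over $X$ we have $\sigma_1=\sigma_X$ and $\sigma_0=\omega_X$. The restriction of $\sigma_2$ to $\cF$ is zero.
\end{lemma}

\begin{proof}
For the first statement, put $(\dot A,\dot\varphi)=(b-b^*,p)$ in \eqref{eq:sigma} and discard the terms of types $(2,0)$ and $(0,2)$. For the second, consider the $1$-form
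\begin{equation}\label{eq:theta}
\theta=\int_\Sigma\kappa(\varphi\wedge\dot\varphi)=\int_\Sigma\kappa(\varphi\wedge\varphi\nu).
\end{equation}
It pairs the holomorphic quadratic differential $\kappa(\varphi,\varphi)$ with $[\nu]$, so $\theta=\sum q_a\,dt_a$ for some smooth functions $q_a$. Differentiating the first integral in a chart gives $d\theta=2\sigma_2$. Hence $\sigma_2=\frac12\sum dq_a\wedge dt_a$.
\end{proof}

\subsection{The rank identity}
The next proposition is the main step. Write $\V_\C=\V^{1,0}\oplus\V^{0,1}$ for the splitting given by the complex structures of the fibers $\bM_X(\G)$.

\begin{proposition}\label{prop:main}
The kernel $L$ of $\sigma_1|_\cF$ is the bundle of $(0,1)$-vectors of a complex structure $\I$ on $\bM$, and $L\cap\V_\C=\V^{0,1}$. With respect to $\I$, the form $\sigma_0$ has type $(1,1)$ and $\sigma_2$ has type $(2,0)$.
\end{proposition}

\begin{proof}
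Since $\abg$ is a $(2,0)$-form in complex dimension $2m$, for all $|\lambda|=1$ and all $\xi\in\T_\C\bM$ we have
\[
\Omega_\lambda^{m+1}=0,\qquad\text{and so}\qquad\iota_\xi\Omega_\lambda\wedge\Omega_\lambda^m=0 .
\]
Restrict both identities to $\cF$, where $\Omega_\lambda=\lambda\sigma_1+\sigma_0+\cdots$ by Lemma \ref{lem:forms} and $\iota_\xi\Omega_\lambda=\lambda^2\iota_\xi\sigma_2+\cdots$. The coefficients of $\lambda^{m+1}$ and $\lambda^m$ in the first, and of $\lambda^{m+2}$ in the second, give
\begin{equation}\label{eq:three}
\sigma_1^{m+1}=0,\qquad\sigma_0\wedge\sigma_1^m=0,\qquad\iota_\xi\sigma_2\wedge\sigma_1^m=0\qquad\text{on }\cF .
\end{equation}

On $\V_\C$, the form $\sigma_1=\sigma_X$ has kernel $\V^{0,1}$ and is nondegenerate on $\V^{1,0}$, which has rank $2m$. By the first equation, $\sigma_1|_\cF$ has rank exactly $2m$. Therefore $L$ is the $\sigma_1$-orthogonal of $\V^{1,0}$ in $\cF$, and
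\[
\cF=\V^{1,0}\oplus L,\qquad L\cap\V_\C=\V^{0,1}.
\]
So $L$ is a smooth subbundle of rank $2m+n$, half the rank of $\T_\C\bM$. As $L\cap\overline L\subset\cF\cap\overline\cF=\V_\C$, we have $L\cap\overline L=\V^{0,1}\cap\V^{1,0}=0$. Thus $L$ defines an almost complex structure $\I$.

Let $u,u'$ be sections of $L$ and $f$ a section of $\cF$. All their brackets lie in $\cF$, so only one term survives in Cartan's formula:
\[
0=d\sigma_1(u,u',f)=-\sigma_1([u,u'],f).
\]
Hence $[u,u']$ is a section of $L$, and $\I$ is integrable by the Newlander--Nirenberg theorem. Since $L$ is globally defined, the changes of chart and the local groups are holomorphic.

Finally, $\sigma_1^m$ is nonzero on a basis of $\V^{1,0}$. Evaluating the second equation of \eqref{eq:three} on this basis together with $u,u'\in L$ gives $\sigma_0(u,u')=0$. Being real, $\sigma_0$ has type $(1,1)$. Evaluating the third on the basis together with $u$ gives $\sigma_2(\xi,u)=0$ for all $\xi$, so $\sigma_2$ has type $(2,0)$.
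\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
(1) The functions $t_a$ are holomorphic because $L\subset\cF$. The fibers have the required complex structure because $L\cap\V_\C=\V^{0,1}$.

(2) The group $\Mod(\Sigma)$ preserves $\cF$ and $\sigma_1$, hence $L$.

(3) By \eqref{eq:real} and Proposition \ref{prop:main}, $\omega_0=\sigma_0$. This form is closed and invariant, and it restricts to $\omega_X$ by Lemma \ref{lem:forms}.

(4) The forms $\sigma_2$ and $\sigma_1\wedge dt_1\wedge\dots\wedge dt_n$ are closed, and contraction with $L$ kills both. They are therefore holomorphic. In holomorphic coordinates extending the $t_a$, the coefficients of the second are those of $\sigma_1|_\V$. So $\sigma_1|_\V$ is a nondegenerate holomorphic section of $\Lambda^2\V^*$. For $v$ tangent to $\bT$, define $\Theta(v)\in\V$ by
\begin{equation}\label{eq:Theta}
\sigma_1(\Theta(v),y)=\sigma_2(\tilde v,y)\qquad\text{for all }y\in\V,
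\end{equation}
where $\tilde v$ is any lift of $v$. The lift does not matter, since $\sigma_2|_\V=0$. Then $\Theta$ is holomorphic and invariant, because $\sigma_1|_\V$ and $\sigma_2$ are.

If $v=[\nu]$ and $y=(b,p)$, the right side of \eqref{eq:Theta} is $\int_\Sigma\kappa(\varphi\nu\wedge p)=\sigma_X((\varphi\nu,0),y)$. Hence $\Theta(v)$ is the class of $(\varphi\nu,0)$, as claimed. Taking $y=(0,\varphi)$ shows that $\Theta_x\neq0$ whenever $\kappa(\varphi,\varphi)\neq0$. Stable Higgs bundles with this property occur in the Hitchin section \cite{Hit92}. They also occur in every component, because the Hitchin map is flat, hence open \cite{Ginzburg}. \qed

\section{The two distributions and the energy}\label{s:iso}

\subsection{Isomonodromic and horizontal lifts}
Since $\V$ is a complex subbundle on which $h_0$ is positive, $\cH$ is a complex complement, and it is also the $\omega_0$-orthogonal of $\V$. In particular $w_{iv}=\I w_v$.

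For a harmonic pair put $\J(b,p)=(p^*,-b^*)$. By \eqref{eq:star}, this pair again satisfies the two equations in (P4). So $\J$ is an $\I$-antilinear isometry of $\V$, and the formulas of (P4) give
\begin{equation}\label{eq:J}
\omega_X(\J y,y')=2\im\big(-i\,\overline{\sigma_X(y,y')}\big)=-2\re\sigma_X(y,y').
\end{equation}

\begin{lemma}\label{lem:lift}
We have $\ell_v=w_v+\J\Theta(v)$ and $\|w_v\|_{h_0}^2=-\|\Theta(v)\|_{h_0}^2$.
\end{lemma}

\begin{proof}
As $d\rH(\ell_v)=0$, equation \eqref{eq:real} gives
\begin{equation}\label{eq:iso}
\omega_0(\ell_v,\cdot)=-2\re\sigma_2(\ell_v,\cdot).
\end{equation}
For $y\in\V$, equations \eqref{eq:Theta} and \eqref{eq:J} turn this into $\omega_0(\ell_v,y)=\omega_0(\J\Theta(v),y)$. So $\ell_v-\J\Theta(v)$ is horizontal, which is the first claim. Next evaluate \eqref{eq:iso} on $\I\ell_v$. The right side vanishes because $\sigma_2$ has type $(2,0)$. Hence $0=\|\ell_v\|_{h_0}^2=\|w_v\|_{h_0}^2+\|\Theta(v)\|_{h_0}^2$.
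\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The splitting $\V\oplus\cH$ is orthogonal. The form $h_0$ is positive definite on $\V$ and, by Lemma \ref{lem:lift}, negative semidefinite on $\cH$. This gives the signature. It also shows that $\cK_x$ consists of the null vectors of $\cH_x$, which are the $w_v$ with $\Theta(v)=0$. Since $\J$ is antilinear,
\begin{equation}\label{eq:Il}
\ell_{iv}=\I w_v-\I\J\Theta(v),\qquad \I\ell_v=\I w_v+\I\J\Theta(v).
\end{equation}
Both vectors lift $iv$. So $\I\ell_v$ lies in $\cD_x$ exactly when they agree, that is, when $\Theta(v)=0$. In that case $\ell_v=w_v$. \qed

\medskip
We also recover the K\"ahler exhaustion in \cite[Theorem 4.6]{CTW}. Let $\omega_{WP}$ be the Weil--Petersson K\"ahler form, and $\|\Theta_x\|$ the operator norm defined by it and by $h_0$.

\begin{corollary}
The invariant closed $(1,1)$-form $\omega_0+s\,\pi^*\omega_{WP}$ is K\"ahler exactly on the open set $\{x\mid\|\Theta_x\|^2<s\}$. These sets exhaust $\bM$ as $s\to\infty$.
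\end{corollary}

\begin{proof}
The splitting $\V\oplus\cH$ stays orthogonal, and $w_v$ has square norm $s\|v\|_{WP}^2-\|\Theta(v)\|_{h_0}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{ss:C}
As in \cite{CTW}, the energy is
\[
\rE=\|2i\varphi\|^2=4i\int_\Sigma\kappa(\varphi\wedge\varphi^*),
\]
and $\cE_\rho$ is its restriction to the leaf $\bT\times\{\rho\}$, which we identify with $\bT$. Let $R$ be the vector field with $\dot A=0$ and $\dot\varphi=i\varphi$, which generates the circle action. By \eqref{eq:sigma} and \eqref{eq:theta},
\[
\iota_R\omega_0=\tfrac14\,d\rE,\qquad\iota_R\sigma_2=i\theta .
\]
Evaluating \eqref{eq:iso} on $R$ therefore gives $d\cE_\rho=8\im\theta$ on the leaf. There $\theta$ is a $(1,0)$-form on $\bT$, so $\partial\cE_\rho=-4i\theta$. Now $d\theta=2\sigma_2$ gives $i\partial\dbar\cE_\rho=-8\sigma_2$ on the leaf. Taking real parts and using \eqref{eq:iso} again,
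\[
i\partial\dbar\cE_\rho=4\,\omega_0|_{\bT\times\{\rho\}} .
\]
By Lemma \ref{lem:lift} and \eqref{eq:Il}, we conclude that
\[
\Delta_v\cE_\rho=2i\partial\dbar\cE_\rho(v,iv)=8\,\omega_0(\ell_v,\ell_{iv})
=-4\|w_v\|_{h_0}^2+4\|\Theta(v)\|_{h_0}^2 .
\]
The last two terms are equal, again by Lemma \ref{lem:lift}. \qed

\appendix
\section{Link with holomorphic families}\label{app}

Consider a smooth family $(j_s,B_s,\varphi_s)$ on a fixed $\G$-bundle, with $s$ in a disc $S$. Here $B_s$ is a $\G$-connection, $\varphi_s$ has type $(1,0)$ for $j_s$, and $d_{B_s}\varphi_s=0$. The $(0,1)$-part of $B_s$ and the form $\varphi_s$ then define a Higgs bundle on $(\Sigma,j_s)$. Call the family \emph{holomorphic} if $B_s$, $\varphi_s$ and the Beltrami coefficient of $j_s$ are holomorphic in $s$.

\begin{proposition}
A holomorphic family of stable Higgs bundles defines a holomorphic map $f:S\to(\bM,\I)$.
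\end{proposition}

\begin{proof}
The reductions given by (P3) depend smoothly on $s$. The argument is that of Lemma \ref{lem:smooth}, because the linearization in $\zeta$ of $F_A+[\varphi,\varphi^*]$ is again a nonzero multiple of $D^*D$. After a smooth family of complex gauge transformations, we thus have solutions $(j_s,A_s,\varphi_s)$ with $A_s-B_s$ of type $(1,0)$. Holomorphicity now reads $\partial_{\bar s}B=d_B\zeta$ and $\partial_{\bar s}\varphi=[\varphi,\zeta]$, for a section $\zeta$ of $P(\mathfrak g)$.

Since $j_s$ is holomorphic in $s$, the vector $u=f_*\partial_{\bar s}$ lies in $\cF$, and $\partial_{\bar s}$ takes $(1,0)$-forms to $(1,0)$-forms. Hence $(\partial_{\bar s}A)^{0,1}=\dbar_A\zeta$. For vertical $y=(b,p)$, equation \eqref{eq:sigma} and Stokes' theorem give
\[
\sigma_1(u,y)=\int_\Sigma\kappa\big(\dbar_A\zeta\wedge p+[\varphi,\zeta]\wedge b\big)
=-\int_\Sigma\kappa\big(\zeta,\,d_Ap+[\varphi,b]\big)=0 .
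\]
So $u$ is $\sigma_1$-orthogonal to $\V^{1,0}$, which means $u\in L$.
\end{proof}

\begin{remark}
The slices used as charts in \cite{CTW} restrict to holomorphic families on every holomorphic disc. The tautological bijection from that moduli space to $(\bM,\I)$ is therefore holomorphic. It commutes with $\pi$ and is an isomorphism on each fiber, so it is a biholomorphism. It respects $\omega_0$ and $\Theta$, which have the same descriptions on both sides.
\end{remark}

\end{document}
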